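\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\bar\QQ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Uniform Mordell--Lang plus Bogomolov]{Uniform Mordell--Lang Plus Bogomolov\\ with the Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

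\begin{abstract}
We show that Ge's uniform ``Mordell--Lang plus Bogomolov'' theorem stays true when the ball around each point of the group is enlarged to any fixed fraction of the radius at which that single ball starts to contain infinitely many points. The fraction cannot be $1$. The bound is exponential in the rank, with an explicit base that depends neither on the degree of the subvariety nor on the abelian variety.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be an abelian variety over $\Qb$ with a symmetric ample line bundle $L$ and N\'eron--Tate height $\hat h$. Let $X\subseteq A$ be an integral closed subvariety, and put
\[
r:=\dim X,\quad g:=\dim A,\quad d:=\deg_LX,\quad l:=\deg_LA.
\]
A \emph{coset} is a translate of an abelian subvariety. Removing from $X$ all cosets of positive dimension that it contains leaves an open set $X^\circ$. For a finitely generated group $\Gamma\leq A(\Qb)$, let $\Gamma'_\epsilon$ be the set of points $\gamma+z$ such that $\hat h(z)<\epsilon$ and a positive multiple of $\gamma$ lies in $\Gamma$.

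By the Mordell--Lang theorem, which rests on work of Vojta \cite{Voj} and Faltings \cite{Fal91,Fal94}, the set $X^\circ$ has finitely many points in any group of finite rank. By Ullmo \cite{Ull} and Zhang \cite{Zh98}, it has finitely many points of sufficiently small height. Poonen \cite{Poo} and Zhang \cite{Zh00} merged the two statements. Gao, Ge and K\"uhne \cite{GGK} made each of them uniform, and Ge combined their work with that of R\'emond \cite{Rem} to obtain the following.

\begin{theorem}[{Ge \cite[Theorem 1.2]{Ge}}]\label{ge}
There are $\epsilon(g,d)>0$ and $c(g,d)$ such that $\#(X^\circ(\Qb)\cap\Gamma'_\epsilon)\leq c^{1+\rho}$ for every $\Gamma$ of rank $\rho$.
\end{theorem}

For curves in their Jacobians, Yu, Yuan and Zhou \cite{YYZ} have since made the uniform Mordell--Lang and Bogomolov theorems explicit. Han, Luo and Yu \cite{HLY} proved uniform Mordell--Lang for semiabelian varieties. Extending a result of Yuan \cite{Yuan} for curves, they also showed that the radius in the uniform Bogomolov theorem may include a small multiple of the height of the center. Other extensions appear in \cite{Hul,LLY,Liu}. For $r\geq2$, the uniform results among these have radii involving unspecified small constants, and the base of the exponential depends on $d$.

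We determine how large the radius can be. Extend $\hat h$ to a Euclidean norm $|v|^2=\hat h(v)$ on $W:=A(\Qb)\otimes\RR$. For $v\in W$ put
\[
\mu^\circ_X(v):=\sup\big\{t:\ \text{only finitely many }x\in X^\circ(\Qb)\text{ satisfy }|x-v|^2\leq t\big\}.
\]
No finiteness theorem can allow a larger ball around $v$. Our main result says that one can come arbitrarily close to this limit at all points of $\Gamma\otimes\RR$ at once.

\begin{theorem}\label{main}
For $0<\eta<1$ there is $c=c(g,d,\eta)$ such that, for all $(A,L)$ and $X$ as above and every subspace $V\subseteq W$ of dimension $\rho$,
\[
\#\big\{x\in X^\circ(\Qb):\ |x-v|^2\leq(1-\eta)\mu_X^\circ(v)\text{ for some }v\in V\big\}\leq c\,(14/\eta)^{r(r+7)\rho/4}.
\]
\end{theorem}

\begin{remark}
(1) The range of $\eta$ is optimal. For $\eta=0$ the set can be infinite, even with a strict inequality and $r=\rho=1$ (Proposition \ref{etazero}).

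(2) The uniform Bogomolov theorem \cite[Theorem 1.3]{GGK} gives $\mu_X^\circ\geq\epsilon(g,d)>0$. So the case $\eta=1/2$ contains Theorem \ref{ge}, with the bound $c(g,d)\,28^{r(r+7)\rho/4}$.

(3) Ge asks in \cite[\S7]{Ge} whether the $\epsilon$-neighborhood can be replaced by a cone of uniform aperture. We answer this in \S\ref{comments}, and find the exact aperture for curves in their Jacobians.
\end{remark}

Theorem \ref{main} follows by induction from a non-density statement. Let $\mu_X(v)$ be the essential minimum of $x\mapsto|x-v|^2$ on $X$, that is, the infimum of the $t$ for which the points with $|x-v|^2\leq t$ are Zariski dense. For any subset $V\subseteq W$ put
\[
\Sigma_\eta(X,V):=\big\{x\in X(\Qb):\ |x-v|^2\leq(1-\eta)\mu_X(v)\text{ for some }v\in V\big\}.
\]

\begin{theorem}\label{nondense}
For $0<\eta<1$ there is $c=c(g,d,\eta)$ with the following property. If $X$ is not a coset and $V\subseteq W$ is a subspace of dimension $\rho$, then $\Sigma_\eta(X,V)$ is covered by at most $c\,(14/\eta)^{(r+3)\rho/2}$ integral subvarieties $Y\subsetneq X$ of degree at most $c$.
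\end{theorem}

We first treat a single ray in $V$, separating large and small points as in Vojta's method. For large points we prove a Vojta inequality with an asymptotically exact constant. We apply it to a variety parametrizing small sections on the translates of $X$, rather than to $X$, and this is how the essential minimum enters. For small points we amplify the New Gap Principle of \cite{GGK}. Finally we change the polarization, losing little in any $\mu_X(v)$, so that the number of rays needed no longer depends on $d$.

Several ideas are borrowed. The use of many factors and the product theorem are due to Faltings \cite{Fal91}. Faltings and W\"ustholz \cite{FW} combined them with the law of large numbers, and Demailly \cite{Dem11} estimated Morse integrals probabilistically. Balls that grow with their centers replace Mumford's inequality in \cite{YYZ,HLY}. Limits of height functions are used to obtain uniformity in \cite{Hul,LLY}. Our choice of polarization is modeled on Forster's isotropic position \cite{For}.

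There is also a version counting cosets. Let $\mu^{\rm cos}_X(v)$ be the supremum of the $t$ for which $\{x\in X(\Qb):|x-v|^2\leq t\}$ is covered by finitely many cosets contained in $X$.

\begin{theorem}\label{cosets}
With $\eta$ and $V$ as in Theorem \ref{main}, the points $x\in X(\Qb)$ such that $|x-v|^2\leq(1-\eta)\mu^{\rm cos}_X(v)$ for some $v\in V$ are covered by at most $c(g,d,\eta)\,(14/\eta)^{r(r+7)\rho/4}$ cosets contained in $X$.
\end{theorem}

\medskip
\begin{center}\textbf{Notations and Conventions}\end{center}
\medskip

We fix $\Qb\subset\CC$. The Weil height of a projective point or of a polynomial is $h$. Places are denoted by $\wp$ and carry the usual weights $n_\wp$. We put $h_A:=\max\{1,h_{\rm Fal}(A)\}$, with the stable Faltings height. The degree of a closed set is the sum of the degrees of its components. Constants $c(\cdots)$ depend only on their arguments and may change from line to line.

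Replacing $L$ by a power does not change the sets in our theorems. We therefore assume that $L$ is the fourth power of a symmetric ample bundle. It then gives a projectively normal embedding $A\subset\PP^n$ with $n=l/g!-1$, and we choose coordinates so that
\begin{equation}\label{NT}
|h-\hat h|\leq c(g,l)\,h_A ;
\end{equation}
see \cite[(6.41)]{DP} and \cite[\S3.1]{Ge}.

We call $X$ \emph{primitive} if $r\geq1$, its stabilizer is finite, and $X-X$ generates $A$. The abelian subvariety generated by $X-X$ always has degree at most $c(g,d)$ \cite[\S2]{GGK}. In particular $l\leq c(g,d)$ if $X$ is primitive.

Let $\mathcal S$ be the space of Rosati-symmetric elements of $\End(A)\otimes\RR$. They act as self-adjoint operators on $W$, and on $\Lie A(\CC)$ with the hermitian form of $L$. Traces, determinants and eigenvalues refer to the latter space. Each $S\in\mathcal S$ corresponds to a symmetric $\RR$-line bundle $L_S$, with height $\langle v,Sv\rangle$ and invariant Chern form $\omega_S$ \cite[Chapter 5]{BL}. Thus $L_1=L$. A bar denotes the canonical adelic metric, or the Weil metric in the case of $\mathcal O(1)$.

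\section{Technical Lemmas}

\subsection{Three known results}
Let $Y$ be an integral projective variety of dimension $r$, and $\bar M$ an ample line bundle with a semipositive adelic metric. Write $\mu(Y)$ for the essential minimum and $h(Y):=\bar M^{r+1}/((r+1)M^r)$. Zhang's inequalities \cite[Theorem 1.10]{Zh95} give
\begin{equation}\label{zhang}
h(Y)\leq\mu(Y),\qquad \mu(Y)-a\leq(r+1)(h(Y)-a)
\end{equation}
for every lower bound $a$ of the height on $Y(\Qb)$.

Zhang's theorem also yields the \emph{absolute Siegel lemma} \cite{GR}: a hermitian vector bundle $U$ of rank $e$ has a basis $s_1,\dots,s_e$ over $\Qb$ with
\begin{equation}\label{siegel}
\textstyle\sum_j h_U(s_j)\leq-\widehat{\deg}\,U+\frac e2\log e+1 ,
\end{equation}
where heights and degrees are normalized.

Now suppose that $r\geq1$ and that the height on $Y$ is nonnegative. For a nonzero section $s$ of a power of $M$ on the normalization of $Y$, put
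\[
\lambda(s):=-\textstyle\sum_\wp n_\wp\log\sup_Y\|s\|_\wp .
\]
Local parameters at a smooth point define an Okounkov body $\Delta\subset\RR^r$ of volume $M^r/r!$. Let $\Delta^t$ be the Okounkov body of the graded series whose $k$-th piece is spanned by the sections of $M^{\otimes k}$ with $\lambda(s)\geq kt$. Put $G(\alpha):=\sup\{t:\alpha\in\Delta^t\}$, and regard $G$ as a random variable for the uniform probability on the interior of $\Delta$. By Boucksom--Chen \cite{BC}, the arithmetic Hilbert--Samuel theorem, and Balla\"y \cite[Theorem 1.2, Corollary 1.3]{Bal},
\[
G\text{ is concave},\qquad G\geq0,\qquad\EE\,G=h(Y),\qquad\sup G=\mu(Y).
\]
(These references work over a number field. Enlarging the field can only increase $G$ and preserves its mean, so it does not change $G$.) Shrinking $\Delta$ towards a point where $G$ is almost maximal gives $\Pr(G\geq t)\geq(1-t/\mu(Y))^r$ for $0\leq t<\mu(Y)$. Hence
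\begin{equation}\label{tail}
\EE\,\big(G-(1-\eta)\mu(Y)\big)_+\geq\frac{\eta^{r+1}}{r+1}\,\mu(Y)\qquad(0\leq\eta\leq1).
\end{equation}

\subsection{Heights of translates}

\begin{lemma}\label{lip}
If $|v-v'|\leq\frac\eta8\sqrt{\mu_X(v')}$, then $\Sigma_\eta(X,v)\subseteq\Sigma_{\eta/4}(X,v')$.
\end{lemma}
\begin{proof}
The function $\sqrt{\mu_X}$ is $1$-Lipschitz. So for $x\in\Sigma_\eta(X,v)$,
\[
|x-v'|\leq(1-\eta/2)\sqrt{\mu_X(v')}+2|v-v'|\leq(1-\eta/4)\sqrt{\mu_X(v')}.\qedhere
\]
\end{proof}

On $\PP^N\times A$ consider the functions
\[
f_v(y,w):=h(y)+|w-v|^2\qquad(v\in W).
\]
For $v\in A(\Qb)$, this is the height of the exterior product of $\bar{\mathcal O}(1)$ with a translate of $\bar L$. For an integral subvariety $T\subseteq\PP^N\times A$ of dimension $k$, let $h_T(v)$ and $\mu_T(v)$ be the corresponding height and essential minimum. The case $N=0$ covers $T=X$.

Give $\PP^N\times A$ the K\"ahler form $\omega=\omega_{\rm FS}+\omega_1$. At a smooth point $p\in T(\CC)$, let $\pi_p$ be the differential of the second projection, viewed as a map from the tangent space of $T$ to $\Lie A(\CC)$. Put
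\[
E_T:=\frac1{\deg T}\int_T\pi_p\pi_p^*\,\omega^k,\qquad Q_T:=1-E_T .
\]
We have $0\leq\pi_p\pi_p^*\leq1$. For $T=X$, the operator $E_X$ is the average of the orthogonal projections onto the tangent spaces, so $\tr E_X=r$.

\begin{lemma}\label{quad}
The operator $(k+1)(\deg T)\,Q_T$ is the class of a line bundle on $A$. There is $b\in A(\Qb)$ with $|b|^2\leq h_T(0)$ such that
\[
h_T(v)=h_T(0)-2\langle b,v\rangle+\langle v,Q_Tv\rangle .
\]
\end{lemma}
\begin{proof}
On $T\times A$, with coordinates $((y,w),v)$, consider $\mathcal O(1)\otimes(w-v)^*L$. Let $\mathcal M$ be the Deligne pairing of $k+1$ copies of it along $T\times A\to A$. Then $(k+1)(\deg T)h_T$ is a height function for $\mathcal M$ \cite[Theorem 4.1.3]{YZ}.

The class of $\mathcal M$ is the fiber integral of $(\omega_{\rm FS}+(w-v)^*\omega_1)^{k+1}$. In a direction $\xi\in\Lie A(\CC)$, the integrand is $(k+1)\omega^k$ times
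\[
\det\begin{pmatrix}1&-\pi_p^*\xi\\-\xi^*\pi_p&|\xi|^2\end{pmatrix}=|\xi|^2-|\pi_p^*\xi|^2 .
\]
This proves the first assertion.

By the theorem of the cube for canonical metrics, $h_T$ is a polynomial function on the group $A(\Qb)$. A bounded polynomial function is constant. So $(k+1)(\deg T)h_T$ differs by a constant from the canonical height of $\mathcal M$, which gives the formula. Finally $0\leq h_T(b)\leq h_T(0)-|b|^2$.
\end{proof}

The formula extends $h_T$ to $W$. The image of $A(\Qb)$ is dense in $W$, so \eqref{zhang} holds for all the functions $f_v$.

Suppose that $X$ is primitive, and let $\kappa(X)$ be the least eigenvalue of $Q_X$. A vector in $\ker Q_X$ is tangent to $X$ at every smooth point. It therefore lies in the Lie algebra of the stabilizer, and is zero. So $(r+1)d\,Q_X$ is the class of an ample line bundle, whose degree is at least $1$. Since $Q_X\leq1$,
\begin{equation}\label{kappa0}
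\kappa(X)\geq\det Q_X\geq l^{-1}((r+1)d)^{-g}\geq\kappa_0(g,d)>0 .
\end{equation}
We call $X$ \emph{centered} if $b=0$ in $W$. This is achieved by replacing $X$ with $X-Q_X^{-1}b$. For centered $X$,
\begin{equation}\label{lower}
\mu_X(v)\geq h_X(v)\geq h_X(0)+\kappa(X)|v|^2 .
\end{equation}

\subsection{Small forms of bounded degree}
In this subsection $Y\subset\PP^n$ is integral, of dimension $1\leq r<n$ and degree $\delta$, and $\bar M=\bar{\mathcal O}(1)$. For a polynomial $f$, let $m(f)$ be its height formed with Mahler measures at the infinite places and Gauss norms at the finite ones. If $\Phi$ is the Chow form of $Y$, then $m(\Phi)$, $h(\Phi)$ and $(r+1)\delta h(Y)$ differ by at most $c(n)\delta$. If $Y$ is a hypersurface $\{f=0\}$, then $m(f)$ can be added to this list \cite{BGS}.

\begin{lemma}\label{proj}
Some $(r+2)\times(n+1)$ matrix $u$ of roots of unity defines a birational morphism from $Y$ onto a hypersurface $\{f=0\}\subset\PP^{r+1}$ of degree $\delta$ with
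\[
m(f)\geq(r+1)\delta\,(h(Y)-c(n)).
\]
\end{lemma}
\begin{proof}
Regard a variable matrix $u$, with rows $u_i$, as a point of a projective space $\PP^q$. Let $P_j(u)$ be the coefficients of $\Phi(b_0u,\dots,b_ru)$ as a polynomial in the row vectors $b_i$. They are forms of degree $e=(r+1)\delta$, and one of them is $\Phi(u_0,\dots,u_r)$. If $\ker u$ misses $Y$, they are the Chow coordinates of $u_*Y$. So they vanish simultaneously only when $\ker u$ meets $Y$, which happens in codimension at least $2$.

On the closure of the graph of $u\mapsto(P_j(u))_j$, let $\bar M_1,\bar M_2$ be the pullbacks of $\bar{\mathcal O}(1)$ from the source and the target. The bundle $eM_1-M_2$ has a section with norms $\max_j|P_j(u)|_\wp/\|u\|_\wp^e$, whose divisor has image of codimension at least $2$ in $\PP^q$. Also $\bar M_1^{q+1}=0$. Computing with this section and the projection formula gives
\[
\bar M_1^q\cdot\bar M_2=\sum_\wp n_\wp\int\log\max_j|P_j|_\wp\geq m(\Phi),
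\]
where the integrals are over the unit torus or the Gauss point.

The normalized height of the graph for $k\bar M_1+\bar M_2$ tends to $\bar M_1^q\cdot\bar M_2$ as $k\to\infty$. By \eqref{zhang}, all $u$ of height zero outside a proper closed subset therefore satisfy $h((P_j(u))_j)\geq m(\Phi)-1$. Matrices of roots of unity are Zariski dense, and a general $u$ is birational on $Y$.
\end{proof}

\begin{prop}\label{smallform}
Let $0<\eta<1$. For every $D\geq D_0(n,\delta,\eta)$ there is a form $s$ of degree $D$, nonzero on $Y$, with
\[
\lambda(s)\geq D\big((1-\eta)\mu(Y)-c(n,\eta)\big).
\]
\end{prop}
\begin{proof}
Take $u$ and $f$ from Lemma \ref{proj}, and let $D\geq\delta$. Give the forms of degree $D$ on $\PP^{r+1}$ the norms for which the monomials are orthonormal. Let $U$ be the quotient by the multiples of $f$. It has rank $e\leq\delta\binom{D+r}r$. We claim that
\[
\widehat{\deg}\,U\geq J\,m(f),\qquad J:=\tbinom{D-\delta+r+1}{r+1}.
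\]
Indeed, $\widehat{\deg}\,U$ is the height of $\bigwedge_a fy^a$, where $y^a$ runs over the $J$ monomials of degree $D-\delta$. At finite places Gauss's lemma applies. At an infinite place, diagonalize the hermitian form $\phi\mapsto\int|f\phi|^2$ in an orthonormal basis $\phi_1,\dots,\phi_J$, the integral being over the unit torus. There $\sum|\phi_j|^2=J$, so Jensen's inequality gives
\[
\sum_j\log\int|f\phi_j|^2\geq\sum_j\int|\phi_j|^2\log|f|^2=J\int\log|f|^2 .
\]
This proves the claim.

Apply \eqref{siegel} to $U$ and pull the basis back by $u$. Passing from the norms of $U$ to supremum norms on $Y$ costs at most $c(n)D$ for each vector. We obtain forms $s_1,\dots,s_e$ of degree $D$, linearly independent on $Y$, with
\begin{equation}\label{sumlow}
\sum_j\lambda(s_j)\geq\frac\delta{r!}\Big((D-\delta)^{r+1}h(Y)-c(n)D^{r+1}\Big).
\end{equation}

Define $\Delta$ using local parameters that are ratios of linear forms with a common denominator. Every vector in $\{0,1\}^r$ is then the valuation of a form of degree $r$. Forms of degree $r$ are spanned by monomials, which have $\lambda\geq0$. Let $e(t)$ be the number of $j$ with $\lambda(s_j)\geq t$. The valuation takes $e(t)$ distinct values $\alpha\in\ZZ^r$ on the span of these $s_j$, and each cube $\alpha+[0,1]^r$ lies in $(D+r)\Delta^{t/(D+r)}$. Thus
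\[
e(t)\leq\frac\delta{r!}(D+r)^r\Pr\big(G\geq t/(D+r)\big).
\]
Put $\tau=(1-\eta)\mu(Y)$. If some $\lambda(s_j)\geq D\tau$, we are done. Otherwise
\[
\sum_j\lambda(s_j)\leq\int_0^{D\tau}e(t)\,dt\leq\frac\delta{r!}(D+r)^{r+1}\big(h(Y)-\EE(G-\tau)_+\big).
\]
Together with \eqref{sumlow} and \eqref{tail}, this gives
\[
\frac{\eta^{r+1}}{r+1}\mu(Y)\leq\Big(1-\Big(\frac{D-\delta}{D+r}\Big)^{r+1}\Big)\mu(Y)+c(n).
\]
For $D\geq D_0(n,\delta,\eta)$ it follows that $\mu(Y)\leq c(n,\eta)$. In that case any monomial that is nonzero on $Y$ will do.
\end{proof}

\section{Large Points}

We argue with sequences of counterexamples, so in this section objects depend on an index $\nu\in\mathbb N$, which we omit. Fix a nonprincipal ultrafilter on $\mathbb N$. Assertions are meant for a set of $\nu$ in the ultrafilter, and $O$, $o$ and limits are taken along it. \emph{Fixed} means independent of $\nu$. The numbers $g,l,N$ are fixed, and $H\geq h_A$ is a sequence of reals.

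The ultrapower $\FF$ of $\Qb$ is algebraically closed. An integral subvariety of a projective space over $\FF$ is the same as a sequence of integral subvarieties of bounded degree. If $H=o(t^2)$, then
\[
k_H:=\{a\in\FF:h(a)=O(H)\}\subseteq K_t:=\{a\in\FF:h(a)=o(t^2)\}
\]
are algebraically closed subfields. The usual height estimates for a morphism over $k_H$, resp.\ $K_t$, hold with an error $O(H)$, resp.\ $o(t^2)$, uniformly in the point. This is because they come from finitely many polynomial identities over that field.

A variety with a dense set of points of height $O(H)$ is defined over $k_H$. By \eqref{NT} and the density of torsion points, this applies to $A$ and its group law, and the resulting $k_H$-structure does not depend on the embedding. In the other direction, a variety over $K_t$ has, for each $\nu$, a dense set of points of height uniformly $o(t^2)$. To see this, take a finite linear projection over $K_t$ and pull back the points whose coordinates are roots of unity.

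\subsection{Inequalities}
The \emph{index} of a power series in blocks of variables $Z_1,\dots,Z_m$, with respect to weights $(D_i)$, is the least value of $\sum|I_i|/D_i$ over its nonzero terms $Z_1^{I_1}\cdots Z_m^{I_m}$. We need the following form of the product theorem.

\begin{theorem}[{Faltings \cite{Fal91}, Evertse \cite[\S1]{Ev}}]\label{product}
Given $m\geq2$, positive integers $n_1,\dots,n_m$ and $\iota>0$, there is $C$ with the following property. Let $F\neq0$ be a form over $\Qb$ on $\prod\PP^{n_i}$ of multidegree $(D_i)$, where $D_i\geq CD_{i+1}$. Suppose $F$ has index at least $\iota$ at $(z_1,\dots,z_m)$. Then some $z_i$ lies on a proper subvariety of $\PP^{n_i}$ of degree at most $C$ whose Chow form has height at most $C(h(F)+D_1)/D_i$.
\end{theorem}

\begin{theorem}\label{vojta}
For each fixed rational $0<\epsilon<1$ there is $m=m(g,\epsilon)$ with the following property. Let $u\in W$ be a unit vector, and let $t_1,\dots,t_m>0$ satisfy $H=o(t_1^2)$ and $t_i=o(t_{i+1})$. Let $p_i=(y_i,w_i)\in\PP^N\times A$ satisfy $f_{t_iu}(p_i)=O(t_i^2)$. Let $T_i$ be the smallest subvariety over $K_{t_i}$ containing $p_i$. Then for some $i$,
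\[
f_{t_iu}(p_i)\geq\big(\langle u,Q_{T_i}u\rangle-2\epsilon\big)\,t_i^2 .
\]
\end{theorem}
\begin{proof}
Choose $m\geq2$ so large that $q:=4g/(m\epsilon^2)$ satisfies
\[
\gamma:=(1-q)(\epsilon/4)^g-q\epsilon^{-g}>0 .
\]
If some $T_i$ is a point, then $f_{t_iu}(p_i)=(1+o(1))t_i^2$ and we are done. So assume $n_i:=\dim T_i\geq1$ for all $i$. Put $T=\prod T_i$, $n'=\sum n_i$ and $p=(p_1,\dots,p_m)$.

Embed $T_i$ by the Segre embedding. After a linear change of coordinates over $K_{t_i}$, the first $n_i+1$ coordinates define a finite morphism $T_i\to\PP^{n_i}$. In these coordinates $h=f_0+o(t_i^2)$ on $T_i$. Since $p_i$ is generic over $K_{t_i}$, its first coordinate is nonzero and the morphism is \'etale above its image.

Put $\tau=t_m^2$ and $a_i=\lfloor\tau/t_i\rfloor$, so that $a_it_i=(1+o(1))\tau$. Define
\[
\sigma:T\to A,\quad(y_i',w_i')_i\mapsto\sum a_iw_i',\qquad\bar E:=\frac1m\sum E_{T_i},\qquad B:=\frac1m(\bar E+\epsilon)^{-1}.
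\]
By Lemma \ref{quad}, a fixed multiple of $\bar E+\epsilon$ is an isogeny of bounded degree. So for some fixed integer $e$, the bundle $L_{eB}$ is the fourth power of a symmetric ample line bundle of bounded degree. Let $\beta_0,\dots,\beta_b$ be coordinates for it satisfying \eqref{NT}, numbered so that $\beta_0(\sigma p)\neq0$.

The integers $a_i$, and the integer $k$ below, are unbounded. Constructions involving them are made separately for each $\nu$, and no implied constant depends on them.

\emph{Step 1: counting sections.} On a product $\tilde T$ of resolutions of the $T_i$, consider
\[
\Omega:=\sum a_i^2\,\mathrm{pr}_i^*\omega,\qquad\theta:=\Omega-\sigma^*\omega_B .
\]
The form $e\theta$ is a Chern form of the line bundle
\[
M:=\sum ea_i^2\,\mathrm{pr}_i^*(\mathcal O(1)\boxtimes L)-\sigma^*L_{eB}.
\]
At a general point $z=(z_i)$, with adjoints taken for $\Omega$, we have $d\sigma\,d\sigma^*=\sum\pi_{z_i}\pi_{z_i}^*=:m\hat E(z)$. Apart from eigenvalues equal to $1$, the eigenvalues of $\theta$ relative to $\Omega$ are therefore those of the $g\times g$ matrix $1-(\bar E+\epsilon)^{-1}\hat E(z)$. They always have absolute value at most $1/\epsilon$. They are at least $\epsilon/4$ when $\|\hat E(z)-\bar E\|\leq\epsilon/2$.

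For the probability measure proportional to $\Omega^{n'}$, the $z_i$ are independent and $\hat E$ has mean $\bar E$. Chebyshev's inequality for the Hilbert--Schmidt norm gives $\Pr(\|\hat E-\bar E\|>\epsilon/2)\leq q$. So the integral of $\theta^{n'}$ over the set where $\theta$ has at most one negative eigenvalue is at least $\gamma\int\Omega^{n'}$. Demailly's Morse inequality \cite{Dem85} bounds the volume of a line bundle from below by this integral of its Chern form. Thus
\begin{equation}\label{morse}
\liminf_{k\to\infty}\frac{h^0(\tilde T,kM)}{(ke)^{n'}/n'!}\geq\gamma\int\Omega^{n'} .
\end{equation}

\emph{Step 2: the auxiliary forms.} Put $D_i=kea_i^2$. Let $R$ be the part of multidegree $(D_i)$ of the coordinate ring of $T$, with a basis of monomials. Let $U\subseteq R^{b+1}$ be the space of tuples $F=(F_0,\dots,F_b)$ with
\begin{equation}\label{prop}
F_j\cdot(\beta_{j'}\circ\sigma)^k=F_{j'}\cdot(\beta_j\circ\sigma)^k\quad\text{on $T$, for all }j,j'.
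\end{equation}
As $k\to\infty$, both $R$ and the space of all sections of multidegree $(D_i)$ on $\tilde T$ have dimension asymptotic to $(ke)^{n'}\int\Omega^{n'}/n'!$. The map $s\mapsto(s\cdot\sigma^*\beta_j^k)_j$ is injective on $H^0(\tilde T,kM)$. So \eqref{morse} gives $\dim U\geq\frac\gamma2\dim R$ for large $k$.

It suffices to impose \eqref{prop} at a dense set of points $z$ with $h(z_i)=o(t_i^2)$. For these points $|\sigma z|^2=o(\tau^2)$. Each resulting linear equation has height at most
\[
\sum D_ih(z_i)+k\,h(\beta(\sigma z))=o(k\tau^2).
\]
Take $k$ so large that also $\log\dim R\leq k$. By duality and Hadamard's inequality, $-\widehat{\deg}\,U\leq o(k\tau^2)\dim R$. Then \eqref{siegel} yields a nonzero $F\in U$ with $h(F)=o(k\tau^2)$. By \eqref{prop}, $F_0\neq0$.

\emph{Step 3: the index is small.} Dehomogenize by the first coordinate of each factor. On $T_i$, let $\zeta_i$ be the tuple of the first $n_i$ affine coordinates, so that $Z_i=\zeta_i-\zeta_i(p_i)$ is a system of local parameters at $p_i$. Every other affine coordinate $\xi$ satisfies an irreducible equation $\Phi(\zeta_i,\xi)=0$ over $K_{t_i}$, monic in $\xi$. Let $\iota$ be the index of $F_0$ at $p$ for the weights $(D_i)$. We claim that $\iota=o(1)$.

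Let $F^\sharp$ be the norm of $F_0$ under the finite morphism $T\to\prod\PP^{n_i}$, whose degree $\delta$ is fixed. It is a nonzero form of multidegree $(\delta D_i)$. For these weights its index at the image of $p$ is at least $\iota/\delta$.

The monic equations bound the coordinates of $T_i$ above the $\wp$-adic unit polydisc by numbers $C_{i,\wp}\geq1$ with $\sum n_\wp\log C_{i,\wp}=o(t_i^2)$. The coefficients of $F^\sharp$ are bounded by its supremum on the unit polydisc. Hence
\[
h(F^\sharp)\leq\delta\, h(F)+\sum D_i\,o(t_i^2)=o(k\tau^2).
\]
We have $D_i/D_{i+1}\to\infty$ and $(h(F^\sharp)+\delta D_1)/D_i=o(t_i^2)$. If $\iota$ were bounded below, Theorem \ref{product} would place some $\zeta_i(p_i)$ on a proper subvariety defined over $K_{t_i}$. This contradicts the definition of $T_i$.

\emph{Step 4: the leading Taylor coefficient.} Since $p_i$ is generic, $\partial_\xi\Phi(p_i)\neq0$. With $\Xi=\xi-\xi(p_i)$, the equation $\Phi=0$ can be rewritten as $\Xi=\Psi(Z_i,\Xi)$. Here $\Psi$ has bounded degree, has coefficients of height $O(t_i^2)$, and satisfies $\Psi(0,0)=\partial_\Xi\Psi(0,0)=0$. The method of majorants bounds the coefficient of $Z_i^J$ in $\Xi$ by $(C_\wp\max\{1,\|\Psi\|_\wp\}^2)^{|J|}$, where $C_\wp=1$ at finite places and $C_\wp=O(1)$ at infinite ones.

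So there are $R_{i,\wp}\geq1$, with $\sum n_\wp\log R_{i,\wp}=O(t_i^2)$, such that the coefficient of $Z_i^J$ in any affine coordinate is at most $\|p_i\|_\wp R_{i,\wp}^{|J|}$. In a monomial of degree at most $D_i$, this coefficient is at most $\|p_i\|_\wp^{D_i}R_{i,\wp}^{|J|}$, multiplied by $2^{n_iD_i+|J|}$ at infinite places.

Let $I=(I_i)$ be an exponent realizing the index of $F_0$, and let $F_{j,I}$ be the corresponding Taylor coefficient of $F_j$. By \eqref{prop} and the minimality of $I$, the nonzero vector $(F_{j,I})_j$ is proportional to $(\beta_j(\sigma p)^k)_j$. Therefore
\[
k\,h(\beta(\sigma p))\leq h(F)+\sum D_ih(p_i)+O\Big(\sum|I_i|t_i^2+\sum D_i\Big).
\]
Here $\sum|I_i|t_i^2=O(\iota k\tau^2)=o(k\tau^2)$. Dividing by $ke$ gives
\[
\langle\sigma p,B\,\sigma p\rangle\leq\sum a_i^2\big(h(y_i)+|w_i|^2\big)+o(\tau^2).
\]
The left side is at least $2\tau\langle\sigma p,u\rangle-\tau^2\langle u,B^{-1}u\rangle$. Using $a_it_i=(1+o(1))\tau$ and $|w_i|=O(t_i)$, we obtain
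\[
\frac1m\sum_i\frac{f_{t_iu}(p_i)}{t_i^2}\geq1-\langle u,(\bar E+\epsilon)u\rangle-o(1)=\frac1m\sum_i\langle u,Q_{T_i}u\rangle-\epsilon-o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{stable}
Let $P\subseteq\PP^N\times A$ be a nonempty closed subset defined over $k_H$, and let $u\in W$ be a unit vector. Let $t_1,t_2,\dots$ be an infinite list with $H=o(t_1^2)$ and $t_i=o(t_{i+1})$. Suppose $p_i\in P$ satisfies $f_{t_iu}(p_i)\leq\inf_Pf_{t_iu}+o(t_i^2)$. Then for every fixed $\epsilon>0$ there are $i<j$ such that $p_i$ lies in the Zariski closure of
\[
\{p\in P:\ f_{t_ju}(p)\leq\inf\nolimits_Pf_{t_ju}+\epsilon t_j^2\}.
\]
\end{cor}
\begin{proof}
Fix a rational $0<\epsilon'<1$ with $4(N+g+1)\epsilon'<\epsilon$. The limits of $t_i^{-2}\inf_Pf_{t_iu}$ lie in $[0,1]$, because $P$ has a point over $k_H$. Choose $m(g,\epsilon')+1$ indices for which these limits are within $\epsilon'$ of one another, and let $j$ be the largest.

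Apply Theorem \ref{vojta} to the other indices. It gives $i<j$ and $p_i\in T_i\subseteq P$ with
\[
\langle u,Q_{T_i}u\rangle\leq t_j^{-2}\inf\nolimits_Pf_{t_ju}+3\epsilon'+o(1).
\]
Since $h_{T_i}(0)\leq\mu_{T_i}(0)=o(t_i^2)$, Lemma \ref{quad} gives $h_{T_i}(t_ju)\leq\inf_Pf_{t_ju}+4\epsilon't_j^2$. By \eqref{zhang}, $\mu_{T_i}(t_ju)<\inf_Pf_{t_ju}+\epsilon t_j^2$. So the closure in question contains all of $T_i$.
\end{proof}

\subsection{Large points on a ray}
The next statement concerns a single variety; sequences appear only in its proof.

\begin{prop}\label{large}
There is $c=c(g,d,\eta)$ with the following property. Let $X$ be primitive and centered, put $H=\max\{h_A,\mu_X(0)\}$, and let $u\in W$ be a unit vector. Then $\Sigma_\eta(X,\{tu:t\geq c\sqrt H\})$ lies in a proper closed subset of $X$ of degree at most $c$.
\end{prop}
\begin{proof}
By Lemma \ref{lip}, \eqref{kappa0} and \eqref{lower}, after dividing $\eta$ by $4$ we may restrict $t$ to a geometric progression $\mathcal T$ whose ratio depends only on $g,d,\eta$. Suppose that for each $\nu$ there is a counterexample with $c=\nu$. We may take $r$ and $l$ fixed. Note that $X$ is defined over $k_H$.

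\emph{Step 1: a variety of sections.} Fix $D\geq D_0(n,d,\eta/4)$. Choose monomials forming a basis of the coordinate ring of $X$ in degree $2D$. Nonzero tuples $F=(F_0,\dots,F_n)$ of linear combinations of these monomials, up to scaling, form a projective space $\PP^N$. Let $\theta_0,\dots,\theta_n$ be the coordinates on $A$. Let $P\subseteq\PP^N\times A$ be the set of pairs $p=(F,w)$ such that
\[
F_j(x)\,\theta_{j'}(x+w)^D=F_{j'}(x)\,\theta_j(x+w)^D\quad\text{for all $x\in X$ and all }j,j'.
\]
It is closed and defined over $k_H$. For $p\in P$ put
\[
Z(p):=\{x\in X:F(x)=0\},\qquad b(p):=2|w|^2-h(F)/D .
\]
Then $Z(p)$ is a proper closed subset of $X$ of bounded degree. For a given $x$, the condition $x\in Z(p)$ is closed in $p$.

If $x\notin Z(p)$, then $Dh(x+w)=h(F(x))\leq h(F)+2Dh(x)+O(1)$. By \eqref{NT} and the parallelogram law,
\begin{equation}\label{liouville}
b(p)\leq|x-w|^2+O(H)\qquad\text{for }x\in X\smallsetminus Z(p).
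\end{equation}
We claim that above every $w\in A$ there is $p\in P$ with
\begin{equation}\label{exist}
b(p)\geq(1-\eta/4)\mu_X(w)-O(H).
\end{equation}
The morphism $(x,w)\mapsto(x-w,x+w)$ pulls $L\boxtimes L$ back to $L^{\otimes2}\boxtimes L^{\otimes2}$. So the products $\theta_i(x-w)\theta_j(x+w)$ are given by forms $B_{ij}(x,w)$ of bidegree $(2,2)$ over $k_H$. Take $s$ from Proposition \ref{smallform} for $Y=X-w$ and $\eta/4$, and put
\[
F_j(x):=s\big(B_{0j}(x,w),\dots,B_{nj}(x,w)\big)\quad\text{on }X .
\]
This defines a point $(F,w)$ of $P$. For $x\in X$ and every place $\wp$,
\[
|F_j(x)|_\wp\leq\sup_Y\|s\|_\wp\cdot\max_i|B_{ij}(x,w)|_\wp^D .
\]
The coefficients of $F$ are recovered from its values at finitely many points of $X(k_H)$ by a linear map over $k_H$ that does not depend on $w$. Hence $h(F)\leq-\lambda(s)+2D|w|^2+O(H)$, which proves \eqref{exist}.

\emph{Step 2: almost optimal sections vanish on $\Sigma_\eta$.} Fix an integer $\Lambda\geq4/\eta$ and put
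\[
\psi_t(p):=b(p)-\Lambda|w-tu|^2 .
\]
Letting $w$ tend to $tu$ in \eqref{exist} gives $\sup_P\psi_t\geq(1-\eta/4)\mu_X(tu)-O(H)$. If some $x\in\Sigma_\eta(X,tu)$ lies outside $Z(p)$, then \eqref{liouville} gives
\[
\psi_t(p)\leq\frac\Lambda{\Lambda-1}|x-tu|^2+O(H)\leq(1-3\eta/4)\mu_X(tu)+O(H).
\]
Now $\mu_X(tu)\geq\kappa_0t^2$. So with $\epsilon=\eta\kappa_0/4$, the following holds for all $t\geq\nu\sqrt H$:
\begin{equation}\label{vanish}
\Sigma_\eta(X,tu)\subseteq Z(p)\quad\text{for all $p$ in the Zariski closure of }\{\psi_t\geq\sup\nolimits_P\psi_t-\epsilon t^2\}.
\end{equation}
Moreover,
\[
-D\psi_t(p)=h(F)+D(\Lambda-2)\Big|w-\frac{\Lambda t}{\Lambda-2}u\Big|^2-\frac{2D\Lambda}{\Lambda-2}t^2 .
\]
So Corollary \ref{stable}, for the bundle $L^{\otimes D(\Lambda-2)}$, applies to the functions $-D\psi_t$.

\emph{Step 3: conclusion.} For each $t\in\mathcal T$ with $t\geq\nu\sqrt H$, choose $p_t\in P$ with $\psi_t(p_t)\geq\sup_P\psi_t-1$. For each $\nu$, select such values of $t$ one after another: always take the least $t$ for which $\Sigma_\eta(X,tu)$ is not contained in the union of the $Z(p_{t'})$ with $t'$ already selected. By \eqref{vanish} the selected values increase strictly.

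Since the $Z(p)$ have bounded degree, the number $J\leq\infty$ of selected values tends to infinity with $\nu$. Choose integers $J'\to\infty$ with $J'^2\leq J$. For each fixed $i$, let $t_i$ be the $(iJ')$-th selected value. Then $H=o(t_1^2)$ and $t_i=o(t_{i+1})$. Corollary \ref{stable} and \eqref{vanish} give $i<j$ with $\Sigma_\eta(X,t_ju)\subseteq Z(p_{t_i})$. This contradicts the selection of $t_j$.
\end{proof}

\section{Small Points}

From the New Gap Principle we need only a lower bound for the essential minimum.

\begin{theorem}[{Gao--Ge--K\"uhne \cite[Theorem 1.2]{GGK}}]\label{gap}
If $X$ is primitive, then $h_A\leq c(g,d)\,\mu_X(0)$.
\end{theorem}

\begin{prop}\label{single}
If $X$ is primitive and $v\in W$, then $\Sigma_\eta(X,v)$ lies in a proper closed subset of $X$ of degree at most $c(g,d,\eta)$.
\end{prop}
\begin{proof}
Theorem \ref{gap} applies to all translates of $X$, so $\mu_X$ has a positive lower bound. By Lemma \ref{lip} we may assume $v\in A(\Qb)$, and after a translation $v=0$.

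Apply Proposition \ref{smallform} to $Y=[k]X$ and $\eta/2$. It gives a form $s$ of degree $D\leq c(g,d,\eta,k)$. If $x\in X(\Qb)$ and $s(kx)\neq0$, then $Dh(kx)\geq\lambda(s)$ by the product formula. By \eqref{NT},
\[
k^2|x|^2\geq(1-\eta/2)k^2\mu_X(0)-c(g,d,\eta)\,h_A ,
\]
with a constant that does not depend on $k$. By Theorem \ref{gap} we can choose $k=k(g,d,\eta)$ so that the right side exceeds $(1-\eta)k^2\mu_X(0)$. Then $\Sigma_\eta(X,0)$ lies in the zero set of $s\circ[k]$ on $X$, which has degree at most $Dk^2d$.
\end{proof}

\begin{cor}\label{ray}
If $X$ is primitive and centered and $u\in W$ is a unit vector, then $\Sigma_\eta(X,\RR_{\geq0}u)$ lies in a proper closed subset of $X$ of degree at most $c(g,d,\eta)$.
\end{cor}
\begin{proof}
Let $H$ be as in Proposition \ref{large}. By Theorem \ref{gap}, \eqref{zhang} and \eqref{lower}, we have $H\leq c(g,d)\mu_X(v)$ for all $v$. So Lemma \ref{lip} reduces the segment left out by Proposition \ref{large} to a bounded number of centers. Apply Proposition \ref{single} to each of them.
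\end{proof}

\section{Removing the Degree from the Base}

The number of rays needed to treat $V$ depends on $\kappa(X)$, which may be small in terms of $d$. We remedy this by shrinking $L$ in the directions that are almost tangent to $X$.

In this section $X$ is primitive. For a positive definite $S\in\mathcal S$, a superscript $S$ marks objects formed with $L_S$ in place of $L$. Put
\[
d_S:=L_S^r\cdot X,\qquad p_S:=\frac{d_S}{d\det S}.
\]
Suppose $S=(1+R)^{-1}$ with $R\geq0$. At a smooth point $x$ of $X$, let $j_R(x)$ be the determinant of the hermitian form $1+R$ on the $L$-orthogonal complement of the tangent space. Jacobi's identity for complementary minors gives
\begin{equation}\label{jacobi}
\omega_S^r=\det S\cdot j_R\cdot\omega_1^r\ \text{ on }X,\qquad j_R\geq1,\qquad p_S=\frac1d\int_Xj_R\,\omega_1^r .
\end{equation}

\begin{lemma}\label{balance}
Let $0<\kappa\leq1/(4r+4)$. There is a rational $S\in\mathcal S$, of denominator at most $c(g,d,\kappa)$, such that
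\[
0<S<1,\qquad\kappa^S(X)>\kappa,\qquad p_S<1+4r\kappa .
\]
\end{lemma}
\begin{proof}
Write $p(R)=p_S$ for $S=(1+R)^{-1}$. On the cone of $R\geq0$ in $\mathcal S$, consider
\[
\Psi(R):=\log p(R)-2\kappa\log\det(1+R).
\]
By \eqref{jacobi}, $p(R)\geq1+\tr(RQ_X)\geq\kappa(X)\|1+R\|$. From $S\geq\|1+R\|^{-1}$ we get $\det(1+R)\leq\|1+R\|^rp(R)$. Hence $\det(1+R)\leq\kappa(X)^{-r}p(R)^{r+1}$. Since $2\kappa(r+1)<1$, the function $\Psi$ tends to infinity with $R$. Let $R$ be a point where it is minimal.

The differential of $\log d_S$ is $\dot S\mapsto\tr(E_X^SS^{-1}\dot S)$, and $\dot S=-S\dot RS$. So the gradient of $\log p$ for the trace form is $SQ_X^S$. This operator lies in $\mathcal S$, by Lemma \ref{quad} for rational $S$ and by continuity in general. The gradient of $\Psi$ is thus $S(Q_X^S-2\kappa)\in\mathcal S$.

At the minimum, this gradient pairs nonnegatively with every $\dot R\geq0$ in $\mathcal S$, in particular with its own spectral projections. It is also orthogonal to $R$. Therefore it is positive semidefinite and its product with $R$ is zero:
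\[
\kappa^S(X)\geq2\kappa,\qquad Q_X^SR=2\kappa R .
\]
So $E_X^S$ acts by $1-2\kappa>r/(r+1)$ on the image of $R$. Its eigenvalues are nonnegative with sum $r$, so $R$ has rank at most $r$.

By \eqref{jacobi}, $p(tR)$ is a polynomial in $t$ with nonnegative coefficients and constant term $1$. Hence
\[
p(R)-1\leq\frac{d}{dt}p(tR)\Big|_{t=1}=2\kappa\tr(SR)\,p(R)\leq2r\kappa\,p(R),
\]
and $p(R)<1+4r\kappa$. Any positive definite rational $R$ close enough to this one gives the three inequalities.

It remains to bound the denominator. The argument above is valid over $\CC$ and uses only $Q_X>0$. By the proof of Lemma \ref{quad}, the inequalities $Q_X>0$, $0<S<1$ and $\kappa^S(X)>\kappa$ express the ampleness of $\QQ$-line bundles whose construction commutes with base change. The inequality for $p_S$ involves only intersection numbers, because $\det S=L_S^g/L^g$. So in an irreducible family of triples $(A,L,X)$, a solution on the geometric generic fiber specializes to solutions with a common denominator over a dense open subset of the base. Our triples lie in $\PP^n$ with bounded $n$ and bounded degrees, so they form a bounded family. Noetherian induction on the base finishes the proof.
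\end{proof}

\begin{lemma}\label{compare}
Let $S\in\mathcal S$ be rational with $0<S<1$. For all $v\in W$,
\[
\big(1-\mu_X^S(v)/\mu_X(v)\big)^{r+1}\leq(r+1)(p_S-1).
\]
\end{lemma}
\begin{proof}
By continuity and translation we may assume $v=0$. Let $G$ and $G^S$ be the concave functions of \S2.1 for $(X,\bar L)$ and $(X,\bar L_S)$. Put $\tau=\mu_X^S(0)\leq\mu_X(0)$. We will show that
\begin{equation}\label{two}
\EE\,G\leq p_S\,\EE\,G^S,\qquad\EE(\tau-G)_+\leq p_S\,(\tau-\EE\,G^S).
\end{equation}
Adding these gives $\EE(G-\tau)_+\leq(p_S-1)\tau$, and the lemma follows from \eqref{tail}.

\emph{The first inequality.} Choose integral subvarieties $X=X_r\subset\dots\subset X_g=A$ such that each $X_{i-1}$ is a component of the divisor of a section of $L^{\otimes k}$ on $X_i$, for one large $k$. Let $\bar N$ be $\bar L^{\otimes k}$ with its metrics scaled down at finitely many places, so that all these sections have norms at most $1$. For nef symmetric bundles $M_0,\dots,M_r$, descending along the chain gives
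\[
0\leq\bar M_0\cdots\bar M_r\cdot X\leq\bar M_0\cdots\bar M_r\cdot\bar N^{g-r}\cdot A=C\,M_0\cdots M_r\cdot L^{g-r-1}.
\]
Here $C$ does not depend on the $M_i$. The equality holds because any $g+1$ canonically metrized symmetric bundles on $A$ have intersection number zero. By continuity the inequalities extend to nef $\RR$-line bundles.

Let $S=\sum s_je_j$ be the spectral decomposition, with projections $e_j\in\mathcal S$ of rank $g_j$. Since $\omega_{e_j}^{g_j+1}=0$, the nonnegative number $\prod_j\bar L_{e_j}^{k_j}\cdot X$ vanishes unless $k_j\leq g_j$ for all $j$. In the remaining cases $\prod s_j^{k_j}\geq\det S$. Expanding gives $\bar L_S^{r+1}\cdot X\geq\det S\cdot\bar L^{r+1}\cdot X$, which is the first inequality in \eqref{two}.

\emph{The second inequality.} Let $0<t<\tau$ and $\epsilon>0$. For a sufficiently divisible $k$, consider the linear system spanned by the sections of $kL_S$ with $\lambda\geq kt$. Resolve its base locus on a smooth model $X'$ of $X$, and let $kE$ be the fixed part. The valuations of these systems, divided by $k$, have convex hulls exhausting $\Delta^{S,t}$. So we can arrange that
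\[
(L_S-E)^r/d_S\geq\Pr(G^S>t)-\epsilon .
\]
Some large multiple $k'(L-L_S)$ has a very ample system spanned by sections with $\lambda\geq-\epsilon k'$: take the products of fixed coordinates with their pullbacks under $[j]$, for $j$ large. Multiplying suitable powers of the two systems gives a birational system whose moving part is a multiple of $L-E$ and is free on $X'$. Hence
\[
(L-E)^r/d\leq\Pr(G\geq t-\epsilon).
\]

Let $\phi$ be the largest $\omega_S$-plurisubharmonic function $\leq0$ on $X'(\CC)$ with $\omega_S+dd^c\phi\geq[E]$. It differs by a bounded function from a potential of $[E]$, because $L_S-E$ is semiample. It is also $\omega_1$-plurisubharmonic. So the non-pluripolar measures $(\omega_S+dd^c\phi)^r$ and $(\omega_1+dd^c\phi)^r$ have masses $(L_S-E)^r$ and $(L-E)^r$.

Di Nezza and Trapani \cite[Theorem 1 and its corollary]{DNT} prove that, for a smooth closed form $\theta$ and a $\theta$-plurisubharmonic $\phi\leq0$, the measures $(\theta+dd^c\phi)^r$ and $\theta^r$ agree on $\{\phi=0\}$. If $\phi$ is an envelope with prescribed singularities, the first measure is moreover concentrated on that set. Thus
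\[
d_S-(L_S-E)^r=\int_{\phi<0}\omega_S^r,\qquad d-(L-E)^r\leq\int_{\phi<0}\omega_1^r .
\]
By \eqref{jacobi}, $\omega_1^r/d\leq p_S\,\omega_S^r/d_S$. We conclude that
\[
\Pr(G<t-\epsilon)\leq p_S\big(\Pr(G^S\leq t)+\epsilon\big).
\]
Let $\epsilon\to0$ and integrate over $0<t<\tau$. This gives the second inequality in \eqref{two}.
\end{proof}

\section{Proof of Theorems \ref{nondense} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{nondense}]
We may translate $X$ at the cost of adding one dimension to $V$. We do this twice, which only affects $c$.

We first reduce to the primitive case. Translate $X$ so that it contains $0$. Let $A_1$ be the abelian subvariety it generates and $B$ the identity component of its stabilizer. Then $A_1$ has bounded degree. So has $B$, by B\'ezout's theorem, since it is a component of $\bigcap_{x\in X}(X-x)$ and each $X-x$ is cut out by forms of degree $d$.

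Let $A'$ be the orthogonal complement of $B$ in $A_1$. It has bounded degree, and for some bounded integer $k\geq1$, the orthogonal projection multiplied by $k$ is a homomorphism $\phi:A_1\to A'$ \cite[\S5.3]{BL}. Since $X$ is not a coset, $X':=\phi(X)=[k](X\cap A')$ is primitive in $A'$. It has bounded degree and dimension at most $r$.

For $v\in W$, let $v'$ be its component along $A'$ and $v''$ its component orthogonal to $A_1$. For $x\in X(\Qb)$,
\[
|x-v|^2\geq k^{-2}|\phi(x)-kv'|^2+|v''|^2,\qquad\mu_X(v)\leq k^{-2}\mu_{X'}(kv')+|v''|^2 .
\]
The second inequality holds because, for a Zariski dense set of $b\in B(\Qb)$, the component of $x+b-v$ along $B$ is as small as we like. So $\phi$ maps $\Sigma_\eta(X,V)$ into $\Sigma_\eta(X',V')$, where $V'$ is the projection of $V$. Proper closed subsets of $X'$ of bounded degree pull back to such subsets of $X$. We may therefore assume that $X$ is primitive.

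Take $S$ from Lemma \ref{balance} with
\[
\kappa:=\frac{(\eta/2)^{r+1}}{4r(r+1)} .
\]
Lemma \ref{compare} gives $\mu_X^S\geq(1-\eta/2)\mu_X$. Since $S<1$ and $1-\eta\leq(1-\eta/2)^2$, we get $\Sigma_\eta(X,V)\subseteq\Sigma^S_{\eta/2}(X,V)$. Replace $L$ by a suitable bounded multiple of $L_S$, and center $X$. The degree of $X$ stays bounded in terms of $g,d,\eta$. It remains to cover $\Sigma_{\eta/2}(X,V)$, knowing from \eqref{lower} that $\mu_X(v)\geq\kappa|v|^2$.

Put $\delta=\eta\sqrt\kappa/16$. By comparing volumes, the unit sphere of $V$ has a $\delta$-net $\mathcal N$ with at most $(1+2/\delta)^{\dim V}$ points. For $v\in V$ of norm $t$, there is $u\in\mathcal N$ with
\[
|v-tu|\leq\delta t\leq\tfrac\eta{16}\sqrt{\mu_X(tu)}.
\]
Lemma \ref{lip} gives
\[
\Sigma_{\eta/2}(X,V)\subseteq\bigcup_{u\in\mathcal N}\Sigma_{\eta/8}(X,\RR_{\geq0}u).
\]
By Corollary \ref{ray}, each set on the right lies in a proper closed subset of bounded degree. Finally,
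\[
1+2/\delta=1+32\sqrt{r(r+1)}\,(2/\eta)^{(r+3)/2}\leq(14/\eta)^{(r+3)/2},
\]
because $1+32\sqrt{r(r+1)}\leq7^{(r+3)/2}$ for all $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the set to be counted. Suppose $Y\subseteq X$ is integral of dimension $k\geq1$ and meets $X^\circ$. Then $Y$ is not a coset, and $\mu_Y\geq\mu_X^\circ$ because a dense subset of $Y$ has infinitely many points in $X^\circ$. So $\Sigma\cap Y\subseteq\Sigma_\eta(Y,V)$. By Theorem \ref{nondense}, this set is covered by at most $c\,(14/\eta)^{(k+3)\rho/2}$ proper subvarieties of $Y$ of degree at most $c$, where $c=c(g,\deg Y,\eta)$.

Start with $Y=X$ and repeat, discarding subvarieties that miss $X^\circ$. After at most $r$ rounds only points remain, and the degrees stay bounded independently of $\rho$. The theorem follows from $\sum_{k=1}^r(k+3)/2=r(r+7)/4$.
\end{proof}

\section{Finiteness of Cosets}

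\begin{proof}[Proof of Theorem \ref{cosets}]
Let $Y\subseteq X$ be an integral subvariety that lies in no coset contained in $X$. A dense subset of $Y$ cannot be covered by finitely many such cosets. So $\mu_Y\geq\mu^{\rm cos}_X$, and Theorem \ref{nondense} applies to $Y$.

Run the induction from the proof of Theorem \ref{main} without discarding anything. Whenever a subvariety lies in a coset contained in $X$, replace it by that coset and stop there. Points are cosets, so the process ends after at most $r$ rounds, with the same count.
\end{proof}

\section{Further Comments}\label{comments}

\subsection{Cones}
Motivated by \cite{Zh00}, Ge \cite[\S7]{Ge} asks for uniform $\alpha,\beta>0$ such that the number of $x\in X^\circ(\Qb)$ with $\dist(x,\Gamma\otimes\RR)\leq\alpha|x|+\beta$ is bounded in terms of the rank.

In this form the answer is no, even for one fixed surface. Let $C$ be a curve of genus at least $2$ in its Jacobian, and put $X=C\times C$, so that $X^\circ=X$. Given $\alpha>0$, choose $q\in C(\Qb)$ with $\alpha^2|q|^2>\mu_C(0)$ and let $\Gamma=\ZZ(0,q)$. The infinitely many points $(x,q)$ with $|x|\leq\alpha|q|$ all satisfy the condition.

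The answer becomes yes if we center $X$ and count subvarieties.

\begin{cor}\label{cone}
Let $X$ be primitive and centered, and put $\kappa=\kappa(X)$. The conclusion of Theorem \ref{nondense} holds for the set of $x\in X(\Qb)$ with
\[
\dist(x,V)^2\leq(1-\eta)\big(\kappa|x|^2+(1-\kappa)h_X(0)\big).
\]
\end{cor}
\begin{proof}
Put $a=(1-\eta)\kappa$, and let $v$ be the projection of $x$ to $V$ divided by $1-a$. Then
\[
|x-v|^2-a|v|^2=\frac{\dist(x,V)^2-a|x|^2}{1-a}\leq(1-\eta)h_X(0).
\]
So $x\in\Sigma_\eta(X,V)$ by \eqref{lower}.
\end{proof}

The cone is uniform: we have $\kappa_0(g,d)\leq\kappa\leq1-r/g$, and $h_A\leq c(g,d)h_X(0)$ by Theorem \ref{gap} and \eqref{zhang}.

Now let $X$ be a centered curve of genus $g\geq2$ in its Jacobian, with $L$ a multiple of the theta polarization. Computing $E_X$ in an orthonormal basis of holomorphic differentials gives $E_X=1/g$, so $\kappa=1-1/g$. Hence at most $c(g,\eta)(14/\eta)^{2\rho}$ points of $X$ satisfy
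\[
\dist(x,V)^2\leq(1-\eta)\big((1-1/g)|x|^2+h_X(0)/g\big).
\]
The constant $1-1/g$ is optimal for every such curve and every $V\neq0$. Indeed, let $u\in V$ be a unit vector. By \eqref{zhang} there are points $x_t$ with
\[
|x_t-tu|^2\leq(1-1/g)t^2+h_X(0)+1 .
\]
As $t\to\infty$ their heights tend to infinity, and the squared sine of the angle between $x_t$ and $u$ is at most $1-1/g+o(1)$.

\subsection{The endpoint}

\begin{prop}\label{etazero}
There are a curve $X=X^\circ$ in an abelian surface and $\epsilon>0$ such that, for every $\rho\geq1$, some subspace $V$ of dimension $\rho$ has the following properties. Infinitely many $x\in X(\Qb)$ satisfy $|x-v|^2\leq\mu_X^\circ(v)-\epsilon$ for some $v\in V$. Moreover $\#\Sigma_\eta(X,V)\gg_V\eta^{-\rho/2}$ as $\eta\to0$.
\end{prop}
\begin{proof}
Let $C$ be the curve $y^2=f(z^2)$ of genus two, where $f$ is a cubic with distinct nonzero roots. The maps $\pi_1=(z^2,y)$ and $\pi_2=(z^{-2},yz^{-3})$ are double covers of elliptic curves $E_1$ and $E_2$. Let $X$ be the image of $C$ in $E_1\times E_2$, with the product of the principal polarizations.

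The curve $X$ is primitive, and it is centered because $X=-X$. Both diagonal entries of $E_X$ equal $1/2$. So for $v\in E_1(\Qb)\otimes\RR$,
\[
\mu_X^\circ(v)=\mu_X(v)\geq h_0+\tfrac12|v|^2,\qquad h_0:=h_X(0)>0 .
\]

Choose a Weierstrass point $x_0$, a free group $\Gamma\leq E_1(\Qb)$ of rank $\rho$, and a number field $K$ over which everything is defined. Put $V=\Gamma\otimes\RR$. The divisor $\pi_2^*(0)-\pi_1^*(0)$ is that of $z$. So $\varphi:=\hat h\circ\pi_2-\hat h\circ\pi_1$ is a sum of continuous local functions, almost all zero. These are invariant under $z\mapsto-z$, and hence descend to $E_1$. Also $\varphi(x_0)=0$, since both images of $x_0$ are torsion.

For $\gamma\in\Gamma$ choose $x_\gamma\in C(\Qb)$ above $\pi_1(x_0)+\gamma$. Then $\varphi(x_\gamma)\leq h_0/4$ whenever $\gamma$ is close enough to $0$ at finitely many places. The groups $E_1(K_\wp)$ are compact, so by the pigeonhole principle this holds for $\gg t^\rho$ elements $\gamma$ of norm at most $t$. For such $\gamma$ and $v=2\gamma$,
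\[
|x_\gamma-v|^2=2|\gamma|^2+\varphi(x_\gamma)\leq\tfrac12|v|^2+\tfrac14h_0 .
\]
This gives the first assertion with $\epsilon=3h_0/4$. If $\eta\leq1/2$ and $|v|^2\leq h_0/(2\eta)$, it also gives $x_\gamma\in\Sigma_\eta(X,V)$, which proves the second.
\end{proof}

\subsection{What remains open}
Our proof gives no explicit value for $c(g,d,\eta)$. For curves in their Jacobians and radius zero, the bounds of \cite{YYZ} are much better than ours. We do not claim that the exponent $r(r+7)/4$ is optimal, and we do not know whether the count must grow exponentially in $\rho$ when $\eta$ is fixed.

\begin{thebibliography}{99}
\bibitem{Bal} F. Balla\"y, \emph{Successive minima and asymptotic slopes in Arakelov geometry}, Compos. Math. 157 (2021).
\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).
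\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).
\bibitem{DP} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des puissances des courbes elliptiques}, Int. Math. Res. Pap. (2007).
\bibitem{Dem85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985).
\bibitem{Dem11} J.-P. Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011).
\bibitem{DNT} E. Di Nezza and S. Trapani, \emph{Monge--Amp\`ere measures on contact sets}, Math. Res. Lett. 28 (2021); arXiv:1912.12720.
\bibitem{Ev} J.-H. Evertse, \emph{An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma}, Acta Arith. 73 (1995).
\bibitem{Fal91} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991).
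\bibitem{Fal94} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).
\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).
\bibitem{GGK} Z. Gao, T. Ge and L. K\"uhne, \emph{The Uniform Mordell--Lang Conjecture}, arXiv:2105.15085.
\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Corps de Siegel}, J. Reine Angew. Math. 726 (2017).
\bibitem{Ge} T. Ge, \emph{Uniform Mordell--Lang plus Bogomolov}, arXiv:2202.02497.
\bibitem{HLY} Z. Han, W. Luo and J. Yu, \emph{Uniform Mordell--Lang conjecture for semiabelian varieties}, arXiv:2609.17233.
\bibitem{Hul} N. Hultberg, \emph{New gap principle for semiabelian varieties using globally valued fields}, arXiv:2601.04972.
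\bibitem{LLY} A. Lin, F. Lu and J. W. Yap, \emph{Uniform height gaps in arbitrary characteristics}, arXiv:2610.11905.
\bibitem{Liu} L. Liu, \emph{Mordell--Lang plus geometric Bogomolov}, arXiv:2609.38001.
\bibitem{Poo} B. Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math. 137 (1999).
\bibitem{Rem} G. R\'emond, \emph{D\'ecompte dans une conjecture de Lang}, Invent. Math. 142 (2000).
\bibitem{Ull} E. Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. 147 (1998).
\bibitem{Voj} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. 133 (1991).
\bibitem{YYZ} J. Yu, X. Yuan and S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, preprint, 2026.
\bibitem{Yuan} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}, arXiv:2108.05625.
\bibitem{YZ} X. Yuan and S. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.
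\bibitem{Zh95} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).
\bibitem{Zh98} S. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).
\bibitem{Zh00} S. Zhang, \emph{Distribution of almost division points}, Duke Math. J. 103 (2000).
\end{thebibliography}
\end{document}
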